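\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,lmodern,mathtools,microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem*}{Problem}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\sa}{\mathrm{sa}}

\title[Stable rank one, Haar unitaries and uniform property $\Gamma$]{Stable rank one, central Haar unitaries and uniform property $\Gamma$}
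\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vaccaro's theorem that stable rank one and tracially locally finite nuclear dimension imply uniform property $\Gamma$ for separable, simple, unital, non-elementary $C^\ast$-algebras. Stable rank one enters only through the polar decomposition of an invertible matrix. The Cuntz semigroup, real rank zero and tracial almost divisibility do not appear. The proof applies to every separable, unital $C^\ast$-algebra of stable rank one with non-empty trace space whose traces generate hyperfinite von Neumann algebras of type II$_1$.
\end{abstract}

\maketitle

A II$_1$ factor has property $\Gamma$ if it contains unitaries of trace zero that almost commute, in $2$-norm, with any given finite set. This is the original definition of Murray and von Neumann \cite{MvN}. Dixmier later recast it in terms of projections \cite{Dix}, and in that form it was carried over to $C^\ast$-algebras in \cite{CETWW}. The resulting \emph{uniform property $\Gamma$} (Definition~\ref{def:gamma}) asks for approximately central projections that divide all traces at once. For separable, simple, unital, nuclear $C^\ast$-algebras it makes strict comparison equivalent to $\cZ$-stability \cite{CETW}, which led to the following question.

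\begin{problem*}[{\cite[Question C]{CETW}}]
Is uniform property $\Gamma$ automatic for a separable, simple, unital, non-elementary, nuclear $C^\ast$-algebra with a trace?
\end{problem*}

Toms has shown that it is not \cite{Toms}. Shortly before, Vaccaro had obtained a positive answer for two classes which contain many algebras that are not $\cZ$-stable.

\begin{theoremintro}[{\cite{Vac}}; Corollary~\ref{cor:examples}] \label{thm:A}
The following $C^\ast$-algebras have uniform property $\Gamma$.
\begin{enumerate}
\item Simple, unital, non-elementary AH-algebras of stable rank one, among them the non-elementary Villadsen algebras of the first type.
\item Crossed products $C(X) \rtimes G$, where $G$ is a countably infinite FC group acting freely and minimally on a compact metric space $X$.
\end{enumerate}
\end{theoremintro}

Behind both cases is the main theorem of \cite{Vac}. Our purpose is to give it a short and direct proof.

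\begin{theoremintro}[{\cite{Vac}}; Corollary~\ref{cor:main}] \label{thm:B}
Stable rank one and tracially locally finite nuclear dimension (Definition~\ref{def:tlfnd}) together imply uniform property $\Gamma$, for every separable, simple, unital, non-elementary, stably finite $C^\ast$-algebra.
\end{theoremintro}

In our argument, simplicity and nuclear dimension serve only to identify the von Neumann algebras generated by the traces. What we prove is the following.

\begin{theoremintro}[Theorem~\ref{thm:gamma}, Corollary~\ref{cor:mcduff}] \label{thm:C}
Let $A$ be a separable, unital $C^\ast$-algebra of stable rank one with $T(A) \ne \emptyset$. If $\pi_\tau(A)''$ is hyperfinite and of type $\mathrm{II}_1$ for every $\tau \in T(A)$, then $A$ has uniform property $\Gamma$ and is uniformly McDuff.
\end{theoremintro}

The proof of Theorem~\ref{thm:B} in \cite{Vac} starts from Fu's theorem that the tracial ultrapower of $A$ has real rank zero \cite{Fu}. That theorem rests on the existence of infima and the realization of ranks in Cuntz semigroups of stable rank one algebras \cite{APRT}. An argument modelled on \cite{Zhang} then gives tracial almost divisibility, and Winter's construction in \cite[\S 5]{Win12} makes the divisibility approximately central. For nuclear algebras, the last two steps can now be replaced by the theorem of \cite{OAI} that real rank zero of the tracial ultrapower implies uniform property $\Gamma$, so the simple nuclear case of Theorem~\ref{thm:C} is also known. Another passage from regularity of projections to central divisibility, by local quantisation, is developed in \cite{EHSSTW}. All these routes need a rich supply of projections before they turn to centrality.

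We work inside $A$ instead, and the ultrapower is used only to state the conclusion. There are three steps. First, hyperfiniteness and the Hahn--Banach theorem give $n$ finite-dimensional models of a finite set $F \subset A$, whose errors are small \emph{on average} at every trace (Lemma~\ref{lemma:models}). We have no control on $n$.

Second, each model contains a self-adjoint contraction $s$ which, up to the error of the model, is a symmetry commuting with $F$, and which is \emph{centred}: $\tau(sy)$ is as small as we like for all traces $\tau$ and finitely many prescribed elements $y$ (Proposition~\ref{prop:centred}). This is the only place where stable rank one is used, and it comes down to clearing one entry of a few matrices by a change of basis.

Third, we multiply the unitaries $\exp(i\theta s_j/\sqrt n)$, one from each model, and apply Taylor's formula (Proposition~\ref{prop:step}). Centring removes the terms of first order. The terms of second order carry the weight $1/n$, so they see only the average error of the models. The product therefore behaves like a short run of Brownian motion on the circle of scalars, and repeating it yields an approximately central Haar unitary. Cutting the circle into arcs finishes the proof.

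Several of these ideas have earlier sources. The first step is the argument of Hirshberg, Kirchberg and White \cite[\S 1]{HKW}, carried out in $2$-norm. The closest earlier work is the proof in \cite{OAI} that strict comparison implies uniform property $\Gamma$, which introduced the idea of combining centred symmetries from such models with square-root weights. There the symmetries are obtained from comparison and projections in the ultrapower, and their sum is handled by a fourth moment bound, a truncation, and a central limit theorem for commuting variables. Haar unitaries are used to divide traces in the related equivariant arguments; see \cite{Gar}. Our Taylor expansion follows Lindeberg's method \cite{Lind}. What is new here is that stable rank one produces centred symmetries directly, and that, once the sum is replaced by a product of unitaries, a single estimate gives both centrality and equidistribution.

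The results quoted in the proof of Theorem~\ref{thm:B} are classical and are listed in \S\ref{ss:facts}. The only deep one is Connes' theorem, which we apply to one trace at a time. It says nothing about uniformity over traces, as Toms' example shows. The results of \cite{Vac} that do not assume stable rank one are not treated here.

\subsection*{Summary of the paper}
Notation and background are in \S\ref{S:prelim}. The first two steps are carried out in \S\ref{S:models}, and the third in \S\ref{S:haar}, where Theorem~\ref{thm:C} is proved. Theorems~\ref{thm:B} and~\ref{thm:A} are deduced in \S\ref{S:examples}.

\section{Preliminaries} \label{S:prelim}

Let $A$ be a unital $C^\ast$-algebra. We write $A_1$, $A_\sa$ and $A_{1,\sa}$ for its contractions, self-adjoint elements and self-adjoint contractions. By a \emph{trace} we mean a tracial state, and $T(A)$ is the compact convex set of traces. For $\tau \in T(A)$, let $\pi_\tau$ be the GNS representation, and put $\|a\|_{2,\tau} \coloneqq \tau(a^\ast a)^{1/2}$ and $\|a\|_{2,T(A)} \coloneqq \sup_{\tau} \|a\|_{2,\tau}$. The normal extensions of $\tau$ to $A^{\ast\ast}$ and to $\pi_\tau(A)''$ are also called $\tau$. For contractions $x, x'$, arbitrary $z$ and positive $b$ we have
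\begin{equation} \label{eq:basic}
|\tau(xzx')| \le \|xzx'\|_{2,\tau} \le \|z\|_{2,\tau}, \qquad |\tau(xbx')| \le \tau(b).
\end{equation}

\subsection{Tracial ultrapowers and central divisibility}
Suppose that $T(A) \ne \emptyset$, and let $\cU$ be a free ultrafilter on $\bbN$. The \emph{tracial ultrapower} $A^\cU$ is the quotient of $\ell^\infty(A)$ by the ideal of sequences with $\lim_{k \to \cU} \|a_k\|_{2,T(A)} = 0$, and $A^\cU \cap A'$ is the commutant of the constant sequences. A \emph{limit trace} is a trace on $A^\cU$ of the form $(a_k)_k \mapsto \lim_{k \to \cU} \tau_k(a_k)$, with $\tau_k \in T(A)$. For a bounded sequence $b = (b_k)_k$ of positive elements,
\begin{equation} \label{eq:sup}
\sup \{ \tau(b) : \tau \text{ a limit trace} \} = \lim_{k \to \cU} \sup_{\tau \in T(A)} \tau(b_k).
\end{equation}
In particular, a positive element of $A^\cU$ on which all limit traces vanish is zero.

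\begin{definition}[{\cite{CETWW,CETW}}] \label{def:gamma}
Let $A$ be separable and unital, with $T(A) \ne \emptyset$. It has \emph{uniform property $\Gamma$} if for each $n \ge 1$ the unit of $A^\cU \cap A'$ is a sum of orthogonal projections $p_0, \dots, p_{n-1}$ such that
\begin{equation} \label{eq:gamma}
\tau(ap_j) = \frac1n \tau(a), \quad a \in A, \ j < n,
\end{equation}
for every limit trace $\tau$ (and so for every $\tau$ in the closed convex hull of the limit traces). It is \emph{uniformly McDuff} if every matrix algebra $M_N$ embeds unitally in $A^\cU \cap A'$.
\end{definition}

\subsection{Nuclear dimension and hyperfiniteness}

\begin{definition}[{\cite{Vac}}] \label{def:tlfnd}
We say that $A$ has \emph{tracially locally finite nuclear dimension} if $T(A) \ne \emptyset$ and each finite subset of $A_1$ can be approximated arbitrarily well, in $\|\cdot\|_{2,T(A)}$, by contractions from a $C^\ast$-subalgebra of $A$ of finite nuclear dimension.
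\end{definition}

All we need to know about algebras of finite nuclear dimension is that they are nuclear \cite{WZ10}.

A von Neumann algebra with a faithful normal trace is \emph{hyperfinite} if each of its finite subsets can be approximated arbitrarily well, in $2$-norm, from a finite-dimensional unital $\ast$-subalgebra. We say that $A$ has \emph{hyperfinite $\mathrm{II}_1$ fibres} if $T(A) \neq \emptyset$ and $\pi_\tau(A)''$ is hyperfinite and of type II$_1$ for all $\tau \in T(A)$. These von Neumann algebras need not be factors.

\subsection{Standard facts} \label{ss:facts}
A $C^\ast$-algebra has \emph{stable rank one} if the invertible elements are dense in its unitization. A completely positive contractive (c.p.c.) map has \emph{order zero} if it sends orthogonal positive elements to orthogonal elements. We use the following four facts.

\begin{enumerate}[label=(F\arabic*)]
\item \label{F:sr} For separable $C^\ast$-algebras, stable rank one passes to finite direct sums, matrix algebras and hereditary subalgebras (\cite[Theorems 3.3, 3.6, 4.4]{Rie}, together with \cite[Theorem 2.8]{Bro}).
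\item \label{F:oz} If $E$ is finite-dimensional, $\phi \colon E \to A$ is c.p.c.\ of order zero and $e = \phi(1)$, then there is a $\ast$-homomorphism $\pi \colon E \to A^{\ast\ast}$ such that $\phi(x) = e\pi(x) = \pi(x)e$ for all $x \in E$ \cite[Theorem 3.3]{WZ09}.
\item \label{F:lift} A c.p.c.\ order zero map from a finite-dimensional $C^\ast$-algebra into a quotient lifts to a c.p.c.\ order zero map \cite[Proposition 1.2.4]{Win09}.
\item \label{F:connes} A tracial von Neumann algebra with separable predual that is generated by a nuclear $C^\ast$-algebra is hyperfinite (\cite{Con}; see also \cite{Popa} and \cite[Chapters 9 and 11]{BO}).
\end{enumerate}

\section{Finite-dimensional models and centred symmetries} \label{S:models}

In this section we approximate finite sets by order zero maps, leaving room for a commuting matrix algebra. We then use stable rank one to choose a centred element with the help of that matrix algebra.

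\begin{definition} \label{def:model}
Let $A$ be unital, let $F \subset A_1$ be finite and let $N \ge 1$. An \emph{$(F,N)$-model} consists of a finite-dimensional $C^\ast$-algebra $D$, contractions $d_a \in D$ for $a \in F$, and a c.p.c.\ order zero map $\phi \colon D \otimes M_N \to A$. Its \emph{defect} is the positive element
\begin{equation}
c \coloneqq 8(1 - \phi(1)) + 8 \sum\nolimits_{a \in F} |a - \phi(d_a \otimes 1)|^2 \in A.
\end{equation}
\end{definition}

Given a model, let $e$ and $\pi$ be as in \ref{F:oz}. For $a \in F$ and $\tau \in T(A)$,
\[
\|a - \pi(d_a \otimes 1)\|_{2,\tau}^2 \le 2\|a - \phi(d_a \otimes 1)\|_{2,\tau}^2 + 2\|1 - e\|_{2,\tau}^2 \le \tau(c)/4.
\]
Hence every contraction $x \in A$ that commutes with $\pi(D \otimes 1)$ satisfies
\begin{equation} \label{eq:commute}
\|[x,a]\|_{2,\tau}^2 \le \tau(c), \quad a \in F, \ \tau \in T(A).
\end{equation}

\begin{lemma}[{cf.\ \cite[\S 1]{HKW}}] \label{lemma:models}
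Let $A$ be a unital $C^\ast$-algebra with hyperfinite $\mathrm{II}_1$ fibres. For every finite $F \subset A_1$, $N \ge 1$ and $\e > 0$, there are finitely many $(F,N)$-models whose defects $c_0, \dots, c_{n-1}$ satisfy
\begin{equation}
\frac1n \sum\nolimits_{j<n} \tau(c_j) < \e, \quad \tau \in T(A).
\end{equation}
\end{lemma}

\begin{proof}
We first fix $\tau \in T(A)$ and find one model with $\tau(c) < \e$. Let $\cM \coloneqq \pi_\tau(A)''$. Choose a finite-dimensional unital subalgebra $D \subseteq \cM$ such that the conditional expectations $d_a \in D_1$ of the elements $\pi_\tau(a)$ satisfy $8 \sum_{a \in F} \|\pi_\tau(a) - d_a\|_{2,\tau}^2 < \e$. The algebra $D' \cap \cM$ is isomorphic to a direct sum of corners of $\cM$, so it is of type II$_1$ and contains $M_N$ unitally. Thus the inclusion of $D$ extends to a unital $\ast$-homomorphism $\Phi \colon D \otimes M_N \to \cM$.

By Kaplansky's density theorem, $\cM$ is a quotient of the $C^\ast$-algebra of bounded $\|\cdot\|_{2,\tau}$-Cauchy sequences in $A$. So \ref{F:lift} gives c.p.c.\ order zero maps $\phi_k \colon D \otimes M_N \to A$ with $\pi_\tau \circ \phi_k \to \Phi$ pointwise in $\|\cdot\|_{2,\tau}$. For large $k$, the model given by $\phi_k$ has $\tau(c) < \e$.

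Now regard the defects of all $(F,N)$-models as elements of $C(T(A), \bbR)$. Suppose that their convex hull misses the open convex set $\{f : \max f < \e\}$. The Hahn--Banach theorem then gives a probability measure on $T(A)$ against which every defect has integral at least $\e$. Its barycentre is a trace $\tau$ with $\tau(c) \ge \e$ for every defect $c$, which we have just excluded. So some convex combination of defects is less than $\e$ on all of $T(A)$. We may take its coefficients to be rational and, by repeating models, equal.
\end{proof}

The next lemma is the heart of our use of stable rank one. Its proof resembles a step of Householder's reduction of a Hermitian matrix. For $\rho \in T(B)$, write $\rho_N(x) \coloneqq \sum_k \rho(x_{kk})$ for the unnormalized extension of $\rho$ to $M_N(B)$.

\begin{lemma} \label{lemma:matrix}
Let $B$ be a separable, unital $C^\ast$-algebra of stable rank one, let $r, N \ge 1$, $y_1, \dots, y_r \in M_N(B)_\sa$ and $\delta > 0$. There is $\sigma \in M_N(B)_{1,\sa}$ such that
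\begin{equation}
|\rho_N(\sigma y_k)| < \delta \quad \text{and} \quad \rho_N(1 - \sigma^2) \le r+1, \qquad 1 \le k \le r, \ \rho \in T(B).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $N$. If $N \le r+1$, take $\sigma = 0$.

Let $N \ge r+2$, and let $z_k$ be the first row of $y_k$ with its first entry deleted. Form the matrix $R \in M_{N-1}(B)$ whose rows are $0, z_1, \dots, z_r$, followed by zero rows if necessary. By \ref{F:sr} there is an invertible $S \in M_{N-1}(B)$ with $\|S - R\| < \delta/8$. The unitary $u \coloneqq S^\ast (SS^\ast)^{-1/2}$ makes $Su$ self-adjoint, so $\|Ru - (Ru)^\ast\| < \delta/4$. The first row of $Ru$ is zero, and therefore all entries of its first column have norm less than $\delta/4$.

Among these entries is the first entry of $z_k u$, which is the $(1,2)$-entry of $U^\ast y_k U$ for $U \coloneqq 1 \oplus u$. Apply the inductive hypothesis, with $\delta/2$, to the lower right $(N-2) \times (N-2)$ corners of the matrices $U^\ast y_k U$. If $\sigma'$ is the resulting element, put
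\[
\sigma \coloneqq U \left( \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix} \oplus \sigma' \right) U^\ast.
\]
Then $|\rho_N(\sigma y_k)| < 2 \cdot \delta/4 + \delta/2 = \delta$, and $\rho_N(1 - \sigma^2) = \rho_{N-2}(1 - (\sigma')^2) \le r+1$.
\end{proof}

It matters in the following statement that the bounds \ref{c:comm} and \ref{c:square} do not depend on $\delta$, and depend on $Y$ only through its size.

\begin{proposition} \label{prop:centred}
Let $A$ be a separable, unital $C^\ast$-algebra of stable rank one, and let $c$ be the defect of an $(F,N)$-model. For every $r \ge 1$, every $Y \subset A$ with at most $r$ elements and every $\delta > 0$, there is $s \in A_{1,\sa}$ such that, for all $\tau \in T(A)$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item \label{c:centred} $|\tau(sy)| < \delta$ for $y \in Y$,
\item \label{c:comm} $\|[s,a]\|_{2,\tau}^2 \le \tau(c)$ for $a \in F$,
\item \label{c:square} $\tau(1 - s^2) \le \tau(c) + (2r+1)/N$.
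\end{enumerate}
\end{proposition}

\begin{proof}
Taking real and imaginary parts and halving $\delta$, we may replace $Y$ by a list of $2r$ self-adjoint elements. Let $\phi \colon D \otimes M_N \to A$ be the map of the model, and let $e$ and $\pi$ be as in \ref{F:oz}. If $e = 0$ we take $s = 0$, so assume $e \neq 0$. Put $p \coloneqq \pi(1)$ and $H \coloneqq \overline{eAe}$. Since the range of $\phi$ lies in $H$, the range of $\pi$ multiplies $H$ into itself, and $p$ acts on $H$ as a unit. Consider the following $C^\ast$-subalgebras of $A^{\ast\ast}$:
\[
B_0 \coloneqq H \cap \pi(D \otimes M_N)', \quad B \coloneqq B_0 + \bbC p, \quad C \coloneqq C^\ast(B, \pi(1 \otimes M_N)).
\]
Choose one minimal projection $q_l$ in each simple summand of $D \otimes M_N$. Then $b \mapsto (b\pi(q_l))_l$ is an isomorphism of $B_0$ onto $\bigoplus_l \pi(q_l) H \pi(q_l)$. The summands are hereditary subalgebras of $A$, so $B$ has stable rank one by \ref{F:sr}. Expanding in the matrix units of $\pi(1 \otimes M_N)$ shows that $C \cong M_N(B)$ and that $C$ contains $H \cap \pi(D \otimes 1)'$. Moreover, $C$ commutes with $\pi(D \otimes 1)$ and multiplies $H$ into itself.

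For $y \in Y$, average over the unitary group of $D$ to get
\[
y' \coloneqq \int_{U(D)} \pi(g \otimes 1) \, eye \, \pi(g \otimes 1)^\ast \, dg \in H \cap \pi(D \otimes 1)' \subseteq C.
\]
Apply Lemma~\ref{lemma:matrix} to the $2r$ elements $y'$ to obtain $\sigma \in C_{1,\sa}$, and set $s \coloneqq e \sigma e \in A_{1,\sa}$.

Let $\tau \in T(A)$. Its restriction to $C$ is either zero or $\tau(p)\rho_N/N$ for some $\rho \in T(B)$. Hence $|\tau(\sigma y')| < \delta$ and $\tau(p - \sigma^2) \le (2r+1)/N$. As $\sigma$ commutes with $\pi(D \otimes 1)$, we have $\tau(\sigma y') = \tau(\sigma eye) = \tau(sy)$, which proves \ref{c:centred}. The element $s$ also commutes with $\pi(D \otimes 1)$, so \ref{c:comm} follows from \eqref{eq:commute}. Finally, replacing the four copies of $e$ in $s^2$ by $1$ changes the trace by at most $4\tau(1-e)$, by \eqref{eq:basic}. Since $1 - p \le 1 - e$, we get
\[
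\tau(1 - s^2) \le 5\tau(1-e) + \tau(p - \sigma^2),
\]
and \ref{c:square} follows.
\end{proof}

\section{Central Haar unitaries and uniform property \texorpdfstring{$\Gamma$}{Gamma}} \label{S:haar}

In this section we prove Theorem~\ref{thm:C}, by constructing unitaries that no trace can tell apart from a uniformly distributed scalar. We test this on the following expressions.

\begin{definition}
Let $A$ be a unital $C^\ast$-algebra. A \emph{word} of \emph{length} $\ell \ge 1$ is a function of a unitary $v \in A$ of the form
\begin{equation}
W(v) = a_1 v^{\nu_1} a_2 v^{\nu_2} \cdots a_\ell v^{\nu_\ell},
\end{equation}
with \emph{coefficients} $a_k \in A_1$ and exponents $\nu_k \in \{1,-1\}$. Its \emph{degree} is $m \coloneqq \nu_1 + \dots + \nu_\ell$.
\end{definition}

For real $t$ we have $W(\exp(it) v) = \exp(imt) W(v)$. The next lemma says that an almost central symmetry gives almost the same second derivative as this scalar rotation.

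\begin{lemma} \label{lemma:taylor}
Let $W$ be a word of length $\ell$ and degree $m$, and let $v \in A$ be a unitary. There is $y_{W,v} \in A$ such that, for all $s \in A_{1,\sa}$ and $\tau \in T(A)$, the function $f(t) \coloneqq \tau(W(\exp(its)v))$ on $\bbR$ satisfies
\begin{equation}
f'(0) = \tau(s y_{W,v}), \qquad |f''(0) + m^2 f(0)| \le 3\ell^3 \kappa, \qquad \sup |f'''| \le \ell^3,
\end{equation}
where $\kappa$ is the largest of the numbers $\tau(1 - s^2)$, $\|[s,v]\|_{2,\tau}$ and $\|[s,a_k]\|_{2,\tau}$, $1 \le k \le \ell$.
\end{lemma}

\begin{proof}
By the product rule, differentiation inserts a factor $i\nu_k s$ next to the $k$-th occurrence of the unitary, and sums over $k$. So $f'''(t)$ is a sum of $\ell^3$ traces of contractions. In each term of $f'(0)$ we can cycle $s$ to the front, which gives an element $y_{W,v}$ independent of $s$ and $\tau$. Finally,
\[
f''(0) = - \sum\nolimits_{k,l} \nu_k \nu_l \, \tau(W_{kl}),
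\]
where $W_{kl}$ is the product $W(v)$ with two copies of $s$ inserted. Move one copy next to the other, past at most $2\ell$ factors, and then replace $s^2$ by $1$. By \eqref{eq:basic}, and since $\|[s,v^\ast]\|_{2,\tau} = \|[s,v]\|_{2,\tau}$, each of these operations changes the trace by at most $\kappa$. Hence $|\tau(W_{kl}) - f(0)| \le 3\ell\kappa$. There are $\ell^2$ terms, and $\sum_{k,l} \nu_k \nu_l = m^2$.
\end{proof}

\begin{proposition} \label{prop:step}
Let $A$ be a separable, unital $C^\ast$-algebra with stable rank one and hyperfinite $\mathrm{II}_1$ fibres. Let $\cW$ be a finite set of words of length at most $L$, and let $0 < \theta \le 1$. For every unitary $w \in A$ there is a unitary $w' \in A$ such that
\begin{equation} \label{eq:step}
\left| \tau(W(w')) - \left(1 - \frac{m^2\theta^2}{2}\right) \tau(W(w)) \right| \le 10 L^3 \theta^3
\end{equation}
for all $\tau \in T(A)$ and $W \in \cW$, where $m$ is the degree of $W$.
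\end{proposition}

\begin{proof}
Let $F$ consist of $w$ and the coefficients of the words in $\cW$. Put $r \coloneqq |\cW| + 1$, and fix an integer $N \ge (2r+1)/\theta$. Lemma~\ref{lemma:models} gives $(F,N)$-models whose defects satisfy
\begin{equation} \label{eq:average}
\frac1n \sum\nolimits_{j<n} \tau(c_j) < \theta^2, \quad \tau \in T(A).
\end{equation}
Put $\eta \coloneqq \theta/\sqrt n$, and define unitaries recursively by
\[
v_0 \coloneqq w, \qquad v_{j+1} \coloneqq \exp(i\eta s_j) v_j, \quad j < n,
\]
where $s_j$ is obtained from Proposition~\ref{prop:centred}, applied to the $j$-th model with
\[
Y \coloneqq \{ v_j w^\ast \} \cup \{ y_{W,v_j} : W \in \cW \} \quad \text{and} \quad \delta \coloneqq \eta^2/2.
\]
We show that $w' \coloneqq v_n$ works. Fix $\tau \in T(A)$, and write $\gamma_j \coloneqq \tau(c_j)^{1/2}$.

First, all the $v_j$ stay close to $w$. Since $\|\exp(i\eta s_j) - 1 - i\eta s_j\| \le \eta^2/2$ and $|\tau(s_j v_j w^\ast)| < \delta$, we have
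\[
|\tau(v_{j+1} w^\ast) - \tau(v_j w^\ast)| \le \eta\delta + \eta^2/2 \le \eta^2.
\]
So $\|v_j - w\|_{2,\tau}^2 = 2\operatorname{Re}(1 - \tau(v_j w^\ast)) \le 2n\eta^2 = 2\theta^2$, and in particular
\begin{equation} \label{eq:close}
\|v_j - w\|_{2,\tau} \le 2\theta, \quad j \le n.
\end{equation}

Now fix $W \in \cW$ and $j < n$, and apply Lemma~\ref{lemma:taylor} with $v = v_j$ and $s = s_j$. We have $\|[s_j,a]\|_{2,\tau} \le \gamma_j$ for all $a \in F$. As $w \in F$, it follows from \eqref{eq:close} that $\|[s_j,v_j]\|_{2,\tau} \le \gamma_j + 4\theta$. Also $\tau(1 - s_j^2) \le \min\{1, \gamma_j^2 + \theta\} \le \gamma_j + \theta$. Hence $\kappa \le \gamma_j + 4\theta$. By \eqref{eq:close} again, $f(0) = \tau(W(v_j))$ is within $2L\theta$ of $\tau(W(w))$. Since $|m| \le L$, we obtain
\[
|f'(0)| \le \eta^2/2, \qquad |f''(0) + m^2 \tau(W(w))| \le L^3(3\gamma_j + 14\theta).
\]
Taylor's formula for $f(\eta) = \tau(W(v_{j+1}))$, together with $\eta \le \theta$, gives
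\begin{multline*}
\left| \tau(W(v_{j+1})) - \tau(W(v_j)) + \frac{m^2\eta^2}{2} \tau(W(w)) \right| \\
\le \frac{\eta^3}{2} + \frac{\eta^2}{2} L^3 (3\gamma_j + 14\theta) + \frac{L^3\eta^3}{6} \le \frac{L^3\theta^2}{n} (2\gamma_j + 8\theta).
\end{multline*}
By \eqref{eq:average} and the Cauchy--Schwarz inequality, $\frac1n \sum_{j<n} \gamma_j \le \theta$. Summing over $j < n$ therefore yields \eqref{eq:step}.
\end{proof}

The error in \eqref{eq:step} is of smaller order than $\theta^2$ and does not depend on $w$, so the proposition can be iterated. Integrals over the circle $\bbT$ are taken with respect to normalized Lebesgue measure.

\begin{theorem} \label{thm:gamma}
Let $A$ be a separable, unital $C^\ast$-algebra with stable rank one and hyperfinite $\mathrm{II}_1$ fibres. There are unitaries $w_k \in A$ such that, for all $a \in A$ and $g \in C(\bbT)$,
\begin{equation} \label{eq:haar}
\|[g(w_k),a]\|_{2,T(A)} \to 0, \qquad \sup_{\tau \in T(A)} \left| \tau(a g(w_k)) - \tau(a) \int_\bbT g \right| \to 0.
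\end{equation}
Moreover, $A$ has uniform property $\Gamma$.
\end{theorem}

\begin{proof}
Let $\cW$ be a finite set of words of length at most $L$, and let $0 < \theta \le 1/L$, so that the factors $1 - m^2\theta^2/2$ lie in $[0,1]$. Starting from the unit, apply Proposition~\ref{prop:step} $K \coloneqq \lceil \theta^{-5/2} \rceil$ times. The result is a unitary $w$ with
\[
\left| \tau(W(w)) - \left(1 - \frac{m^2\theta^2}{2}\right)^K \tau(W(1)) \right| \le 10 L^3 K \theta^3, \quad W \in \cW, \ \tau \in T(A).
\]
As $\theta \to 0$ we have $K\theta^3 \to 0$ and $K\theta^2 \to \infty$. So the right-hand side tends to $0$, and so does $(1 - m^2\theta^2/2)^K$ if $m \ne 0$.

Let $\cW$ increase to the set of all words with coefficients in a countable dense subset of $A_1$. We obtain unitaries $w_k$ such that, for every word $W$ and uniformly in $\tau \in T(A)$,
\[
\tau(W(w_k)) \longrightarrow \begin{cases} \tau(W(1)) & \text{if $W$ has degree $0$,} \\ 0 & \text{otherwise.} \end{cases}
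\]
For $a \in A_1$, the word $a^\ast v a v^{-1}$ has degree $0$, so
\[
\|[w_k,a]\|_{2,\tau}^2 = 2\tau(a^\ast a) - 2\operatorname{Re} \tau(a^\ast w_k a w_k^\ast) \longrightarrow 0
\]
uniformly in $\tau$. The words $av^m$ give $\tau(aw_k^m) \to 0$ uniformly in $\tau$, for $m \ne 0$. This proves \eqref{eq:haar} for trigonometric polynomials $g$, and hence for all $g \in C(\bbT)$.

Now fix $n \ge 1$ and disjoint open arcs $I_0, \dots, I_{n-1} \subset \bbT$ of measure $1/n$. Choose continuous functions $g_{j,k} \colon \bbT \to [0,1]$ which vanish outside $I_j$ and tend pointwise to $1$ on $I_j$ as $k \to \infty$. Fix a dense sequence in $A$ that starts with $1$. After passing to a subsequence of $(w_k)_k$, we may assume that both quantities in \eqref{eq:haar} are less than $1/k$ whenever $a$ is among the first $k$ terms of the dense sequence and $g$ is $g_{j,k}$ or $g_{j,k}^2$ for some $j < n$.

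The elements $p_j \coloneqq (g_{j,k}(w_k))_k$ are then orthogonal positive contractions in $A^\cU \cap A'$. For every limit trace $\tau$ they satisfy \eqref{eq:gamma}, as well as $\tau(p_j^2) = 1/n$. So all limit traces vanish on the positive elements $p_j - p_j^2$ and $1 - \sum_{j<n} p_j$. Hence the $p_j$ are projections with sum $1$.
\end{proof}

The uniform McDuff property is not needed for Theorem~\ref{thm:B}, but it follows by the usual gluing along central projections (cf.\ \cite[Theorem 4.6]{CETW}).

\begin{corollary} \label{cor:mcduff}
A separable, unital $C^\ast$-algebra $A$ with stable rank one and hyperfinite $\mathrm{II}_1$ fibres is uniformly McDuff.
\end{corollary}

\begin{proof}
Given $F$, $N$ and $\e$, take models as in Lemma~\ref{lemma:models}, with maps $\phi_0, \dots, \phi_{n-1}$, and take projections $p_0, \dots, p_{n-1}$ as in Definition~\ref{def:gamma}. Then $\psi(x) \coloneqq \sum_{j<n} p_j \phi_j(1 \otimes x)$ defines a c.p.c.\ order zero map $M_N \to A^\cU$. Let $\tau$ be a limit trace, $a \in F$, and $x \in M_N$ a matrix unit. By \eqref{eq:gamma} and \eqref{eq:commute},
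\[
\|[\psi(x),a]\|_{2,\tau}^2 = \frac1n \sum\nolimits_{j<n} \|[\phi_j(1 \otimes x),a]\|_{2,\tau}^2 < \e,
\]
and likewise $\tau(1 - \psi(1)) = \frac1n \sum_{j<n} \tau(1 - \phi_j(1)) < \e$. By \ref{F:lift} and \eqref{eq:sup}, some c.p.c.\ order zero map $M_N \to A$ satisfies both bounds, with $2\e$ in place of $\e$, for all $\tau \in T(A)$. Letting $F$ increase to a dense subset of $A_1$ and $\e$ decrease to $0$, we obtain a unital c.p.c.\ order zero map $M_N \to A^\cU \cap A'$. It is a $\ast$-homomorphism by \ref{F:oz}.
\end{proof}

\section{Nuclear dimension, AH-algebras and crossed products} \label{S:examples}

It remains to check that the algebras in Theorems~\ref{thm:A} and~\ref{thm:B} satisfy the hypotheses of Theorem~\ref{thm:C}. A simple, unital, non-elementary $C^\ast$-algebra has no non-zero finite-dimensional representations, and the existence of a trace is part of Definition~\ref{def:tlfnd}. So the next corollary contains Theorem~\ref{thm:B}.

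\begin{corollary} \label{cor:main}
Let $A$ be a separable, unital $C^\ast$-algebra of stable rank one, with $T(A) \ne \emptyset$ and with no non-zero finite-dimensional representations. If $A$ has tracially locally finite nuclear dimension, or if $A$ is nuclear, then $A$ has uniform property $\Gamma$ and is uniformly McDuff.
\end{corollary}

\begin{proof}
Let $\tau \in T(A)$, and consider the finite von Neumann algebra $\cM \coloneqq \pi_\tau(A)''$, which has separable predual. If $\cM$ were not of type II$_1$, it would have a non-zero summand $M_k(Z)$ with $Z$ abelian, and a character of $Z$ would give a unital representation $A \to M_k$. So $\cM$ is of type II$_1$.

Under either hypothesis, each finite subset of $\cM$ can be approximated arbitrarily well in $\|\cdot\|_{2,\tau}$ from $\pi_\tau(B)$, for some nuclear $C^\ast$-subalgebra $B \subseteq A$. We may assume that $B$ contains the unit of $A$. The algebra $\pi_\tau(B)''$ is hyperfinite by \ref{F:connes}, and it follows that $\cM$ is hyperfinite. Now apply Theorem~\ref{thm:gamma} and Corollary~\ref{cor:mcduff}.
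\end{proof}

For Theorem~\ref{thm:A} we quote the same stable rank one results as \cite{Vac}. Since nuclearity suffices in Corollary~\ref{cor:main}, we do not need to approximate the crossed products by homogeneous subalgebras.

\begin{corollary} \label{cor:examples}
The $C^\ast$-algebras listed in Theorem~\ref{thm:A} have uniform property $\Gamma$.
\end{corollary}

\begin{proof}
Unital AH-algebras are separable and nuclear and have a trace, so Corollary~\ref{cor:main} applies to the first class. Villadsen algebras of the first type have stable rank one by \cite[Proposition 10]{Vil}.

An FC group, that is, a group with finite conjugacy classes, is amenable. So the crossed products in the second class are separable, unital, nuclear and infinite-dimensional, and they have a trace. They are simple because the action is free and minimal \cite{AS}. Free minimal actions of countably infinite FC groups have the uniform Rokhlin property and comparison \cite[Corollary E]{Nar}, and for free minimal actions of amenable groups these two properties imply that the crossed product has stable rank one \cite{LN}. Corollary~\ref{cor:main} applies again.
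\end{proof}

\end{document}
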